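\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\X{\mathfrak{X}}
\newcommand\Y{\mathfrak{Y}}
\newcommand\R{\mathcal{R}}
\newcommand\A{\mathcal{A}}
\newcommand\F{\mathbb{F}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\e{\varepsilon}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rk{rk}

\title{Quantitative Combinatorial Nullstellensatz\\ on Incomplete Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schauz's coefficient formula expresses the $d$-leading coefficients of a
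polynomial $P(X_1,\dots,X_n)$, for instance the coefficient of a maximal
monomial $X^d$, through the values of $P$ on a complete grid
$\X_1\times\dots\times\X_n$. We prove that such a formula still exists after an
arbitrary set of less than a fraction $1/C_n$ of the grid points has been
erased, provided that $|\X_j|\ge C_nd_j$. The constant $C_n$ depends only on
$n$. The degree of $P$ is unrestricted, and the result holds for all integral
grids over commutative rings. Consequently, one nonzero $d$-leading coefficient
forces $P$ to be nonzero on a constant fraction of the grid. Any such constant
$C_n$ must grow at least exponentially.

In two variables over a field, we show that a polynomial with a nonzero
$(a,b)$-leading coefficient, $a,b\ge1$, has fewer than
$4\sqrt{ab}\,\ell^{3/2}$ zeros on an $\ell\times\ell$ grid. The best previous
exponent was $2-1/(\min\{a,b\}+1)$. The exponent $3/2$ is optimal for all $a$
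and $b$, and for $a=b$ the whole bound is optimal up to an absolute factor
whenever it is nontrivial. This settles the exponent in the bivariate case of a
question of Rote, and it lowers the known exponent in more variables as well.
\end{abstract}

\section*{Introduction}

A polynomial $P=\sum_\delta P_\delta X^\delta$ of unrestricted degree cannot be
recovered from its values on a finite grid $\X=\X_1\times\dots\times\X_n$, but
some of its coefficients can. Schauz \cite[Theorem 3.2]{sch} proved that, if
$|\X_j|=d_j+1$ and the multiindex $\e$ is \emph{$d$-leading} in $P$
(Definition~\ref{def.lead}), then
\begin{equation}\label{eq.intro}
P_\e=\sum_{x\in\X}\omega(x)P(x),
\qquad\text{and hence}\qquad
P_\e\ne0\ \Longrightarrow\ P|_\X\not\equiv0 ,
\end{equation}
with weights $\omega(x)$ that do not depend on $P$. The multiindex $d$ itself is
$d$-leading exactly when $X^d$ divides no other monomial of $P$. Thus
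\eqref{eq.intro} includes Alon's Combinatorial Nullstellensatz \cite{al},
Laso\'n's version for maximal monomials \cite{la}, and the formula for
$\deg P\le d_1+\dots+d_n$ in \cite[Theorem 3.3]{sch} and \cite{kape}. Later
extensions treat punctured grids and grids with special structure
\cite{base,ni,asz}.

Now let the grid be larger than necessary. On which of its subsets is there a
formula like \eqref{eq.intro}? Over a field this is the same as asking where a
polynomial with $P_\e\ne0$ can vanish. If the degree of $P$ is small, the
Schwartz--Zippel lemma and the Alon--F\"uredi theorem give good answers, see
\cite{bcps}. A $d$-leading coefficient, however, puts no bound on the degree.
Rote \cite[Section 8]{ro} asked what can be said about the number of nonzeros
when we only know a maximal monomial, and described the question as wide open.

The known general bounds use one fact: by \eqref{eq.intro}, the zero set of $P$
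contains no subgrid with sides $d_j+1$. Averaging then shows that at least a
fraction $\prod_j(d_j+1)^{-1}$ of the grid consists of nonzeros. With a theorem
of Erd\H{o}s \cite{er} one also finds, for sides of length $\ell$ and
$d_1\ge\dots\ge d_n$, that there are
\begin{equation}\label{eq.old}
O_d\bigl(\ell^{\,n-1/((d_2+1)(d_3+1)\cdots(d_n+1))}\bigr)
\end{equation}
zeros \cite{ro,go}. We improve both bounds.

Our main result, Theorem~\ref{th.main}, says that \eqref{eq.intro} survives the
loss of a constant fraction of the grid. If $|\X_j|\ge C_nd_j$, where
$C_n=(5n^23^n)^n$, then every subset of density greater than $1-1/C_n$ carries a
coefficient formula. In particular,
\begin{equation}\label{eq.new}
P_\e\ne0\quad\Longrightarrow\quad
\bigl|\{x\in\X: P(x)\ne0\}\bigr|\ \ge\ |\X|/C_n .
\end{equation}
Like Schauz's theorem, this holds for all integral grids over commutative rings.
It cannot be obtained from forbidden subgrids alone. If all $d_j$ equal $t$ and
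the sides have length $Ct$, there are at most $2^{nCt}$ subgrids, so for large
$t$ a random set of density $nCt^{1-n}$ meets all those with sides $t+1$.

Inequality \eqref{eq.new} has close relatives in coding theory. It bounds the
distance of a subsystem product of Reed--Solomon type codes, and Golowich and
Guruswami \cite{gogu} derive such bounds from a property called product
expansion. For two Reed--Solomon codes that property is a theorem of Polishchuk
and Spielman \cite{posp}, so we claim no novelty for \eqref{eq.new} with $n=2$
over a field. For more factors, product expansion has been proved for random
evaluation sets in very large fields \cite{lll} and for special norm-one grids
\cite{gaje,chlt}; see also \cite{bln,bgv}. Here the sets $\X_j$ and the
characteristic are arbitrary. Small characteristic is a real obstacle: in
characteristic $2$, sides $|\X_j|\ge2^{n-1}d_j$ do not guarantee any constant
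fraction of nonzeros (Proposition~\ref{prop.n}).

For $n=2$ we go much further. Theorem~\ref{th.two} gives a coefficient formula
on every set of at least $4\sqrt{d_1d_2}\,\ell^{3/2}$ points of an
$\ell\times\ell$ grid over a field. The exponent does not depend on $d$ and is
best possible. For general $n$, it follows that the factor $d_2+1$ in
\eqref{eq.old} may be replaced by $2$ (Corollary~\ref{cor.n}).

Section~\ref{sec.not} fixes the notation. Section~\ref{sec.int} shows that thin
sets admit interpolation of low degree on random subgrids, and
Section~\ref{sec.main} deduces the main result. Section~\ref{sec.two}, on two
variables, can be read independently of these two sections.
Section~\ref{sec.ex} contains the examples. It ends with two questions that we
do not settle: the true growth of $C_n$, and the exponent for $n\ge3$.

\section{Notation and constants}\label{sec.not}

Throughout, $n\ge2$, $(n]:=\{1,\dots,n\}$, $\R$ is a commutative ring with
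$1\ne0$, and $\F$ is a field.

\begin{definition}[Grids and flats]
A \emph{grid} is a product $\X=\X_1\times\dots\times\X_n$ of finite nonempty
subsets of $\R$. It is a \emph{$d$-grid} if $|\X_j|=d_j+1$ for all $j$. It is
\emph{integral} if no difference of two distinct elements of an $\X_j$ is a zero
divisor, and it is a \emph{division grid} if all these differences are units. An
integral grid is a division grid over the ring $\R_N\supseteq\R$ obtained by
inverting these differences.

For $J\subseteq(n]$ put $\X_J:=\prod_{j\in J}\X_j$. A \emph{flat} of a grid is a
subset obtained by fixing some coordinates. Its \emph{dimension} is the number
of coordinates that remain free.
\end{definition}

\begin{definition}[Leading multiindices]\label{def.lead}
Let $\e\le d$ in $\N^n$. An index $j$ is a \emph{witness} for $\delta\in\N^n$ if
$\delta_j\le d_j$ and $\delta_j\ne\e_j$. We call $\e$ \emph{$d$-leading} in $P$
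if every $\delta\ne\e$ with $P_\delta\ne0$ has a witness.
\end{definition}

For $x\in\X$ let $N_j(x_j):=\prod_{\xi\in\X_j\setminus\{x_j\}}(x_j-\xi)$ and
$N(x):=\prod_jN_j(x_j)$. Let $\psi_{\e,x}$ be the coefficient of $X^\e$ in
$\prod_j\prod_{\xi\in\X_j\setminus\{x_j\}}(X_j-\xi)$. The theorem that we extend
reads as follows.

\begin{theorem}[{Schauz \cite[Theorem 3.2]{sch}}]\label{th.sch}
If $\X$ is an integral $d$-grid and $\e$ is $d$-leading in $P\in\R[X]$, then
$P_\e=\sum_{x\in\X}\psi_{\e,x}N(x)^{-1}P(x)$.
\end{theorem}

This also holds in one variable, where it gives
\begin{equation}\label{eq.one}
\sum_{x\in\X_j}N_j(x)^{-1}A(x)=A_{|\X_j|-1}
\qquad\text{whenever }\deg A\le|\X_j|-1 .
\end{equation}

In Sections~\ref{sec.int} and \ref{sec.main} we use the constants
\begin{equation}\label{eq.const}
\kappa:=n3^n,\qquad
\theta:=\frac1{4n\kappa^{n-1}},\qquad
s:=\frac{\kappa-1}{\theta},\qquad
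\boxed{\,C_n:=(5n\kappa)^n=(5n^23^n)^n\,}\ .
\end{equation}
Note that $s$ is an integer and that $s\le C_n$. A large integer $m$ further
determines
\begin{equation}\label{eq.par}
\ell:=sm,\qquad h:=\frac{\ell}{5n\kappa},\qquad D:=2\cdot3^{n-1}m .
\end{equation}

\section{Interpolation on random subgrids}\label{sec.int}

Let $\Y\subseteq\F^n$ be a grid whose sides all have $\ell=sm$ elements. We form
random subsets $\Y'_j\subseteq\Y_j$ by keeping each element independently with
probability $\theta$, and we write $\Y'_J:=\prod_{j\in J}\Y'_j$. Let
$J\subseteq(n]$ be nonempty.

\begin{definition}[Thin sets]
A set $U\subseteq\Y_J$ is \emph{thin} if every flat of $\Y_J$ of dimension
$i\ge1$ contains at most $h^i$ of its points.
\end{definition}

A thin set may lie on a curve of low degree, as a diagonal does, and then
interpolation on it needs a degree comparable to the side length. The passage to
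$\Y'$ removes this difficulty. For a finite set $Q\subseteq\F^i$, let $\rk(Q)$
be the dimension of the space of maps $Q\to\F$ given by polynomials with all
partial degrees less than $m$. We begin with a footprint argument, cf.\
\cite{geho}.

\begin{lemma}\label{lem.foot}
If $I\subseteq(n]$ has $i\ge1$ elements and $Q\subseteq\Y_I$ has at most $h^i$
points, then
\[
|Q|\ \le\ \bigl(is^{i-1}+(h/m)^i\bigr)\rk(Q).
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of exponents of the standard monomials of the vanishing
ideal of $Q$, for some monomial order. These monomials form a basis of $\F^Q$.
The set $\Delta$ is closed downwards and lies in $\{0,\dots,\ell-1\}^i$. Put
$\Delta_0:=\Delta\cap\{0,\dots,m-1\}^i$, so that $\rk(Q)\ge|\Delta_0|$.

If $|\Delta_0|=m^i$, then $|Q|\le(h/m)^i\rk(Q)$. Otherwise every element of
$\Delta$ has a coordinate less than $m$. Reducing all coordinates modulo $m$
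then maps $\Delta$ into $\Delta_0$ with fibers of size at most $is^{i-1}$.
\end{proof}

For $w\in U\subseteq\Y_J$ and $\varnothing\ne I\subseteq J$ consider the random
set
\[
U(w,I):=\{u\in U:\ u_j\in\Y'_j\setminus\{w_j\}\text{ for }j\in I,\
u_j=w_j\text{ for }j\in J\setminus I\}.
\]
Let $\sigma_U(w,I)$ be the least $\mu\ge0$ such that some polynomial in the
variables $X_j$, $j\in I$, with partial degrees at most $\mu$, vanishes on
$U(w,I)$ but not at $w$. The next lemma finds one point for which these numbers
tend to be small. Such averaging, followed by the removal of one point at a
time, is familiar from contention resolution in matroids \cite{cvz}.

\begin{lemma}\label{lem.point}
Every nonempty thin set $U\subseteq\Y_J$ has a point $w$ such that
$\Pr[\sigma_U(w,I)\ge m]\le\frac12$ for all nonempty $I\subseteq J$.
\end{lemma}

\begin{proof}
Fix $I$, with $|I|=i$, and a flat $F$ of $\Y_J$ whose set of free coordinates is
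$I$. We identify $F$ with $\Y_I$. Let $S:=U\cap F\cap\Y'_I$, and let $Q$ be the
set of those $w\in U\cap F$ with $\sigma_U(w,I)\ge m$. We have
$U(w,I)\subseteq S$ for all $w\in U\cap F$. Hence a polynomial with partial
degrees less than $m$ that vanishes on $S$ also vanishes on $Q$, and so
$\rk(Q)\le|S|$. Since $\E|S|=\theta^i|U\cap F|$, Lemma~\ref{lem.foot} yields
\[
\E|Q|\ \le\ \bigl(is^{i-1}+(h/m)^i\bigr)\,\theta^i\,|U\cap F| .
\]
We sum over $F$ and $I$, using $\theta s=\kappa-1$ and $\theta h/m<1/(5n)$:
\begin{align*}
\frac1{|U|}\sum_{w\in U}\sum_I\Pr[\sigma_U(w,I)\ge m]
&\le\sum_{i=1}^n\binom ni\Bigl(i\theta(\theta s)^{i-1}+(\theta h/m)^i\Bigr)\\
&\le n\theta\kappa^{n-1}+e^{1/5}-1\ <\ \tfrac14+\tfrac14 .
\end{align*}
Some $w$ contributes at most the average.
\end{proof}

\begin{theorem}[Interpolation]\label{th.int}
Let $U\subseteq\Y_J$ be thin. With probability $1-o(1)$ as $m\to\infty$, every
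map $U\cap\Y'_J\to\F$ is given by a polynomial with partial degrees at most
$2^{|J|}m$. The error term depends only on $n$ and $m$.
\end{theorem}

\begin{proof}
Subsets of thin sets are thin. So we can list $U$ as $w^1,w^2,\dots$, before the
random choice, in such a way that $w^r$ is a point as in Lemma~\ref{lem.point}
for the set $U_r:=\{w^r,w^{r+1},\dots\}$.

Fix $r$ and $I$, and put $\sigma:=\sigma_{U_r}(w^r,I)$. Adding one element $\xi$
to $\Y'_j$ has no effect on $\sigma$ unless $j\in I$ and $\xi\ne w^r_j$. In that
case $\sigma$ does not decrease, and it increases by at most $1$, since we may
multiply the old polynomial by $X_j-\xi$. There are $n\ell$ independent choices.
By the bounded differences inequality \cite{mcd}, each of the events
$\sigma\ge\E\sigma+t$ and $\sigma\le\E\sigma-t$ has probability at most
$\exp(-2t^2/(n\ell))$. We take $t=m/2$. As $\Pr[\sigma<m]\ge\frac12$, it follows
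for large $m$ that $\E\sigma\le3m/2$, and then that
\[
\Pr[\sigma>2m]\ \le\ \exp\bigl(-m/(2ns)\bigr).
\]
There are at most $(2sm)^n$ pairs $(r,I)$. With probability $1-o(1)$, therefore,
$\sigma_{U_r}(w^r,I)\le2m$ for all of them.

Suppose that this happens. For each $r$, multiply the corresponding polynomials
over all $I$. Each variable occurs in $2^{|J|-1}$ of the sets $I$, so the
product has partial degrees at most $2^{|J|}m$. It is nonzero at $w^r$. It
vanishes at every later point $u$ that lies in $\Y'_J$, as we see from the
factor with $I=\{j:u_j\ne w^r_j\}$. The products with $w^r\in\Y'_J$ thus form a
triangular basis of the maps on $U\cap\Y'_J$.
\end{proof}

We shall have to interpolate on unions of flats, and not just on points. A
partition of unity reduces the first task to the second.

\begin{lemma}[Extension]\label{lem.ext}
Let $S\subseteq(n]$ be nonempty, let $\Y'_S$ be any division grid over $\R$, and
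let $2^n\le\mu<\min_{j\in S}|\Y'_j|$. For each nonempty $J\subseteq S$, let
$W'_J\subseteq\Y'_J$ be a set on which every map to $\R$ is given by a
polynomial with partial degrees at most $2^{|J|}m$. Suppose that
$\phi\colon\Y'_S\to\R$ is a polynomial with partial degrees at most $\mu$ on
each of the flats
\[
F_{J,w}:=\{y\in\Y'_S: y_J=w\},\qquad w\in W'_J .
\]
Then one polynomial $H$ with partial degrees at most $\mu+D$ agrees with $\phi$
on all these flats.
\end{lemma}

\begin{proof}
For $w\in W'_J$ let $e_{J,w}$ be a polynomial in the variables of $J$, within the
given degree bound, that is $1$ at $w$ and $0$ on the rest of $W'_J$. Put
$e_{J,*}:=1-\sum_we_{J,w}$. A \emph{selection} $\mathbf w$ chooses an element
$w_J\in W'_J\cup\{*\}$ for each $J$. The products
$e_{\mathbf w}:=\prod_Je_{J,w_J}$ add up to $1$. Their degree in $X_j$ is at most
$\sum_{J\ni j}2^{|J|}m\le D$, and $e_{\mathbf w}$ vanishes on $F_{J,w}$ unless
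$w=w_J$.

A selection involves fewer than $2^n$ flats. Hence there is a subgrid of $\Y'_S$
with sides $\mu+1$ whose sides contain all their fixed coordinates. Let
$H_{\mathbf w}$ interpolate $\phi$ on this subgrid, with partial degrees at most
$\mu$. By uniqueness of interpolation, $H_{\mathbf w}=\phi$ on each selected
flat. So $H:=\sum_{\mathbf w}e_{\mathbf w}H_{\mathbf w}$ is as required.
\end{proof}

\section{Coefficient formulas on incomplete grids -- the main result}\label{sec.main}

\begin{theorem}[Coefficient formula]\label{th.main}
Let $\e\le d$ in $\N^n$, and let $\X\subseteq\R^n$ be an integral grid with
$|\X_j|\ge C_nd_j$ for all $j$.
\begin{enumerate}[(i)]
\item For every $Z\subseteq\X$ with $|\X\setminus Z|<|\X|/C_n$ there are weights
$\omega\colon Z\to\R_N$ such that, for all $P\in\R[X]$ in which $\e$ is
$d$-leading,
\[
\boxed{\ P_\e=\sum\nolimits_{x\in Z}\omega(x)P(x)\ }\ .
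\]
\item If $\e$ is $d$-leading in $P$, then
\[
\boxed{\ P_\e\ne0\ \Longrightarrow\
\bigl|\{x\in\X:P(x)\ne0\}\bigr|\ge|\X|/C_n\ }\ .
\]
\end{enumerate}
\end{theorem}

We cover the erased points by maximal heavy flats, as one passes to a spread
family in \cite{alwz}, and then correct the weights flat by flat. The link
between extension from unions of flats and expansion of product codes is due to
Kalachev and Panteleev \cite{kapa}.

\begin{proof}
Part (ii) follows from (i), with $Z$ the zero set of $P$. For (i) we need
\begin{equation}\label{eq.sys}
\sum_{x\in Z}\omega(x)x^\e=1,\qquad
\sum_{x\in Z}\omega(x)x^\delta=0\quad\text{for all $\delta$ that have a witness.}
\end{equation}

\emph{Step 1: a convenient ring.}
If $j$ is a witness for $\delta$, we may reduce the other factors
$X_i^{\delta_i}$ modulo $\prod_{\xi\in\X_i}(X_i-\xi)$, and $j$ remains a witness.
So \eqref{eq.sys} is equivalent to a finite linear system over $\R_N$. Its
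solvability means that one element of a cokernel vanishes. This can be tested
after localization at each maximal ideal, and after a faithfully flat extension.
Every local ring has a faithfully flat extension that is a Henselian local ring
with separably closed residue field, namely its strict Henselization
\cite[\S18.8]{ega}. We may therefore assume that $\R$ is such a ring, with
residue field $\F$, and that $\X$ is a division grid. (If $\R$ is a field, this
step just replaces it by its separable closure.)

\emph{Step 2: long sides of equal length.}
Let $m$ be a large multiple of all $|\X_j|$, define $\ell,h,D$ by
\eqref{eq.par}, and put $k_j:=\ell/|\X_j|$. Then $k_j\ge2$ and
\begin{equation}\label{eq.kd}
k_jd_j\ \le\ \ell/C_n\ \le\ m .
\end{equation}
The polynomial $X_j^{k_j}+X_j$ has a nonzero derivative over $\F$, and so it has
finitely many critical values. As $\F$ is infinite, we can choose $c_j\in\R$ such
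that, with $g_j:=X_j^{k_j}+X_j+c_j$, all polynomials $g_j-\xi$, $\xi\in\X_j$,
are separable over $\F$. By Hensel's lemma they split over $\R$. Their roots
form a set $\Y_j$ of $\ell$ elements that are distinct in $\F$. Thus $\Y$ is a
division grid, and all fibers of $g=(g_1,\dots,g_n)\colon\Y\to\X$ have the same
size. The set $W:=g^{-1}(\X\setminus Z)$ satisfies
\[
|W|<\ell^n/C_n=h^n .
\]
It suffices to find $\tilde\omega\colon\Y\to\R$, vanishing on $W$, with
\begin{equation}\label{eq.sys2}
\sum_{y}\tilde\omega(y)g(y)^\e=1,\qquad
\sum_{y}\tilde\omega(y)g(y)^\delta=0\quad\text{for all $\delta$ that have a witness,}
\end{equation}
for then the sums of $\tilde\omega$ over the fibers of $g$ solve \eqref{eq.sys}.

\emph{Step 3: the subgrid.}
Call a flat of $\Y$ of dimension $i\ge0$ \emph{heavy} if it contains at least
$h^i$ points of $W$. The points of $W$ are heavy, and $\Y$ is not. For
$J\ne\varnothing$ let $W_J$ be the set of those $w\in\Y_J$ for which
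$\{y:y_J=w\}$ is a maximal heavy flat under inclusion. These flats cover $W$.

Each $W_J$ is thin. Indeed, if a flat of $\Y_J$ of dimension $i\ge1$ contained at
least $h^i$ points of $W_J$, its preimage in $\Y$ would contain at least
$h^{i+n-|J|}$ points of $W$. That preimage would be heavy, against maximality.

Now apply Theorem~\ref{th.int} over $\F$ to all the $W_J$. Put $M:=2^n+nD$. The
expected size of $\Y'_j$ is $(\kappa-1)m$, whereas
$M+m+2=(\frac23\kappa+1)m+2^n+2$ and $\kappa\ge18$. If $m$ is large, we can thus
fix a subgrid $\Y'$ such that
\begin{equation}\label{eq.size}
\ell_j:=|\Y'_j|\ \ge\ M+m+2\qquad\text{for all }j,
\end{equation}
and such that every map on $W'_J:=W_J\cap\Y'_J$ can be interpolated with partial
degrees at most $2^{|J|}m$. The latter holds at first over $\F$. It then holds
over $\R$, because a maximal minor of the evaluation matrix that is nonzero in
$\F$ is a unit of $\R$. So Lemma~\ref{lem.ext} is available.

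\emph{Step 4: a supply of weights.}
With $N_j$ and $N$ now taken for $\Y'$, put
$\langle A,B\rangle_j:=\sum_{y\in\Y'_j}N_j(y)^{-1}A(y)B(y)$. Let
$0\le i,k\le d_j$. By \eqref{eq.one},
$\langle X_j^{\ell_j-1-k_ji},g_j^k\rangle_j$ is $0$ for $k<i$ and $1$ for $k=i$.
By triangularity there is a monic polynomial $\lambda_j(X_j)$ of degree
$\ell_j-1-k_j\e_j>M$ with
\[
\langle\lambda_j,g_j^{\e_j}\rangle_j=1,\qquad
\langle\lambda_j,g_j^k\rangle_j=0\quad(k\le d_j,\ k\ne\e_j).
\]
Moreover, \eqref{eq.one}, \eqref{eq.kd} and \eqref{eq.size} give
\[
\langle X_j^i,g_j^k\rangle_j=0\qquad(i\le M,\ k\le d_j).
\]
Let $B_j:=\{1,X_j,\dots,X_j^M,\lambda_j\}$. For $T\subseteq(n]$ let $B_T$ be the
set of products $\prod_{j\in T}b_j$ with $b_j\in B_j$. These products are
linearly independent. Call $G$ \emph{admissible} if it is a linear combination
of $B_{(n]}$ in which $\lambda_1\cdots\lambda_n$ has coefficient $1$. By the last
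two displays, every admissible $G$ gives a solution of \eqref{eq.sys2}, namely
$\tilde\omega:=N^{-1}G$ on $\Y'$ and $\tilde\omega:=0$ elsewhere. It remains to
find an admissible $G$ that vanishes on $W\cap\Y'$.

\emph{Step 5: correcting the weights.}
For $T\subseteq(n]$ and $S:=(n]\setminus T$, write
$G=\sum_{\beta\in B_T}\beta\,G_\beta$ with $G_\beta$ in the span of $B_S$. Call
$\beta=\prod_{j\in T}b_j$ \emph{$\mu$-high} if all its factors $b_j$ have degree
greater than $\mu$. Put $\mu_k:=2^n+(n-k)D\le M$. For $k=n,n-1,\dots,0$ we
construct an admissible $G$ with the following property.
\begin{itemize}
\item[$(*_k)$] Whenever $|T|=k$ and $\beta\in B_T$ is $\mu_k$-high, $G_\beta$
vanishes on all flats $F_{J,w}$ of $\Y'_S$ with
$\varnothing\ne J\subseteq S$ and $w\in W'_J$.
\end{itemize}
Property $(*_n)$ is empty, so we start with $G=\lambda_1\cdots\lambda_n$.

Assume $(*_{k+1})$. Let $|T|=k$, and let $\beta\in B_T$ be $\mu_{k+1}$-high.
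Consider a flat $F_{J,w}$ of $\Y'_S$ and a free coordinate $j\in S\setminus J$.
We have $G_\beta=\sum_{b\in B_j}b\,G_{\beta b}$. If $\deg b>\mu_{k+1}$, then by
$(*_{k+1})$ the polynomial $G_{\beta b}$ vanishes at all grid points with
$y_J=w$. As its partial degrees are less than the side lengths, the substitution
$X_J=w$ makes it zero. So, on each flat $F_{J,w}$, the polynomial $G_\beta$ has
partial degrees at most $\mu_{k+1}$. Lemma~\ref{lem.ext} supplies a polynomial
$H_\beta$ in the variables of $S$, with partial degrees at most $\mu_k$, that
agrees with $G_\beta$ on all these flats. Put
\[
G':=G-\sum_{|T|=k}\ \sum_{\substack{\beta\in B_T\\ \mu_{k+1}\text{-high}}}\beta H_\beta .
\]
This polynomial is admissible, since $k<n$ and $\mu_k\le M$.

Let $|T'|=k$, and let $\beta'\in B_{T'}$ be $\mu_k$-high. A term $\beta H_\beta$
with $T\ne T'$ has degree at most $\mu_k$ in some variable of $T'\setminus T$,
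so it does not contribute to $G'_{\beta'}$. Therefore
$G'_{\beta'}=G_{\beta'}-H_{\beta'}$, and $G'$ satisfies $(*_k)$.

Finally, $(*_0)$ says that $G$ vanishes on all flats $F_{J,w}$ of $\Y'$, and
these cover $W\cap\Y'$.
\end{proof}

\section{Two variables -- the sharp exponent}\label{sec.two}

We now work over a field, which we may take to be algebraically closed, and
$\ell$ denotes an arbitrary side length. Write $d=(a,b)$ with $a,b\ge1$ and
$\e=(e,f)$. Let $\e$ be $d$-leading in $P(X,Y)$, and put $c:=P_\e$. Sorting the
monomials by their witnesses, we get $P=R-S$, where
\begin{equation}\label{eq.RS}
\begin{aligned}
\deg_XR&\le a, &&\text{and the coefficient of $X^e$ in $R$ is $cY^f$;}\\
\deg_YS&\le b, &&\text{and the coefficient of $Y^f$ in $S$ is $0$.}
\end{aligned}
\end{equation}
A \emph{line} is a row ($y$ fixed) or a column ($x$ fixed). In the next two
lemmas, $Z$ is a finite nonempty set of zeros of $P$ that meets exactly $v$
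lines, each in at least $r$ points. We lift it to
\[
\Gamma:=\{(x,y,R(x,y)):(x,y)\in Z\}=\{(x,y,S(x,y)):(x,y)\in Z\}.
\]

We shall put a surface through $\Gamma$ and expand it in a power series, as is
done in low degree testing by Arora and Sudan \cite{arsu} and by Harsha, Kumar,
Saptharishi and Sudan \cite{hkss}. We do not need this series to be a
polynomial. It is enough to examine its terms of bidegree at most $(a,b)$, and
this is the reason for the exponent $3/2$.

For an integer $\nu\ge1$, let $\A_\nu$ be the span of the monomials $X^iY^jT^k$
with $i+ak<a\nu$ and $j+bk<b\nu$. For $A\in\A_\nu$ and $x,y\in\F$ we have
\begin{equation}\label{eq.deg}
\deg A(X,y,R(X,y))<a\nu,\qquad \deg A(x,Y,S(x,Y))<b\nu .
\end{equation}

\begin{lemma}\label{lem.surf}
If $r\ge\nu\max\{a,b\}$ and $(2\nu+1)(r+1)>3v$, then some nonzero $A\in\A_\nu$
vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
We have $\dim\A_\nu=ab\,\nu(\nu+1)(2\nu+1)/6$. Give each of the $v$ lines an
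independent uniform time, in $[0,a]$ for rows and in $[0,b]$ for columns, and
treat the lines in this order. Suppose that a row comes up and that $i$ of its
points in $Z$ lie on earlier columns. If $i<a\nu$, we require $A$ to vanish at
the lifts of $a\nu-i$ further points of $Z$ in this row. We treat columns in the
same way, with $b\nu$. By \eqref{eq.deg} and induction, these linear conditions
force $A$ to vanish on $\Gamma$.

For a row with $r'\ge r$ points, each value $i<a\nu\le r'$ occurs with probability
\[
\frac1a\int_0^{\min\{a,b\}}\binom{r'}i\Bigl(\frac\tau b\Bigr)^i
\Bigl(1-\frac\tau b\Bigr)^{r'-i}d\tau\ \le\ \frac b{a(r+1)} .
\]
So the expected number of conditions from this row is at most
\[
\frac b{a(r+1)}\cdot\frac{a\nu(a\nu+1)}2\ \le\ \frac{ab\,\nu(\nu+1)}{2(r+1)} ,
\]
and the same bound holds for a column. By assumption, $v$ times this bound is
less than $\dim\A_\nu$. Hence some order of the lines leaves a nonzero solution.
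\end{proof}

\begin{lemma}\label{lem.series}
If $r\ge ab(2\nu-1)$ and some nonzero $A\in\A_\nu$ vanishes on $\Gamma$, then
$c=0$.
\end{lemma}

\begin{proof}
Choose such an $A$ of least total degree. As $r\ge\nu\max\{a,b\}$,
\eqref{eq.deg} gives
\begin{equation}\label{eq.id}
A(X,y,R(X,y))=0\quad\text{and}\quad A(x,Y,S(x,Y))=0
\qquad\text{for all }(x,y)\in Z .
\end{equation}
Suppose that the partial derivative $A_T$ vanishes on $\Gamma$. Differentiating
\eqref{eq.id}, we see that $A_X$ and $A_Y$ do so too. All three lie in $\A_\nu$,
so they are zero by minimality. As $A$ is not constant, the characteristic is a
prime $p$ and $A$ is a $p$-th power. Its $p$-th root lies in $\A_\nu$ and
contradicts minimality. Hence $A_T(x_0,y_0,t_0)\ne0$ for some
$(x_0,y_0,t_0)\in\Gamma$. By Hensel's lemma there is a unique
$U\in\F[[\xi,\eta]]$ with
\[
A(x_0+\xi,\,y_0+\eta,\,U)=0,\qquad U(0,0)=t_0 .
\]

For a series $\sum_kc_k\eta^k$, let $\Lambda_2(\sum_kc_k\eta^k)$ be the
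coefficient of $Y^f$ in $\sum_{k\le b}c_k(Y-y_0)^k$. Similarly, let
$\Lambda_1(\sum_kc_k\xi^k)$ be the coefficient of $X^e$ in
$\sum_{k\le a}c_k(X-x_0)^k$. Both are fixed finite linear combinations of the
$c_k$, so $\Lambda_1\Lambda_2U=\Lambda_2\Lambda_1U$. We claim that
\begin{equation}\label{eq.claim}
\Lambda_2U=0\qquad\text{and}\qquad\Lambda_1U=c\,(y_0+\eta)^f .
\end{equation}
This gives $0=\Lambda_1\Lambda_2U=\Lambda_2\Lambda_1U=c$, as desired.

To prove the claim, we expand $A$ along the row $y_0$:
\[
A\bigl(X,\,y_0+\eta,\,R(X,y_0)+t\bigr)=\sum_{j,l}\alpha_{jl}(X)\,\eta^jt^l .
\]
With $\gamma:=a(\nu-1)-1$ we have $\deg\alpha_{jl}\le\gamma+a-al$. Also
$\alpha_{00}=0$ by \eqref{eq.id}, and $g:=\alpha_{01}$ satisfies $g(x_0)\ne0$ and
$\deg g\le\gamma$. The expansion has a unique root $t=\sum_{k\ge1}t_k(X)\eta^k$
with coefficients in $\F[X,1/g]$. They are determined by
\[
g\,t_k=-\sum_{2j+l\ge2}\alpha_{jl}
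\sum_{\substack{k_1+\dots+k_l=k-j\\ k_1,\dots,k_l\ge1}}t_{k_1}\cdots t_{k_l}.
\]
By induction, $g^{2k-1}t_k$ is a polynomial of degree at most $(2k-1)\gamma+a$.
Indeed, $g^{2k-2}$ times a term on the right equals
$g^{2j+l-2}\alpha_{jl}\prod_i(g^{2k_i-1}t_{k_i})$, which has degree at most
$(2k-2)\gamma+(\gamma+a-al)+al$. It follows that
\[
B(X):=g^{2b-1}\,\Lambda_2\bigl(R(X,y_0)+t\bigr)
\]
is a polynomial of degree at most $(2b-1)\gamma+a$.

There are at least $r-\gamma$ points $(x,y_0)\in Z$ with $g(x)\ne0$. At each of
them, \eqref{eq.id} and the uniqueness of the root show that
$R(x,y_0)+t(x,\eta)=S(x,y_0+\eta)$. So $B(x)=0$ by \eqref{eq.RS}. Since
\[
r\ \ge\ ab(2\nu-1)\ >\ 2b\gamma+a ,
\]
$B$ has more roots than its degree allows, and $B=0$. The substitution
$X=x_0+\xi$ turns $R(X,y_0)+t$ into $U$. This proves $\Lambda_2U=0$.

For the second identity we expand along the column $x_0$, exchanging the roles
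of $(X,a,R)$ and $(Y,b,S)$. At the corresponding points $(x_0,y)\in Z$ the
series specializes to $R(x_0+\xi,y)$, which $\Lambda_1$ maps to $cy^f$. So we
subtract $cY^f$ before clearing denominators. As $f\le b$, this does not affect
the degree bound, and \eqref{eq.claim} follows.
\end{proof}

\begin{theorem}[Coefficient formula in two variables]\label{th.two}
Let $a,b\ge1$ and $\e\le(a,b)$. Let $\X\subseteq\F^2$ be a grid over any field,
with $|\X_1|,|\X_2|\ge\ell$.
\begin{enumerate}[(i)]
\item For every $Z\subseteq\X$ with $|Z|\ge4\sqrt{ab/\ell}\;|\X|$ there are
weights $\omega\colon Z\to\F$ such that $P_\e=\sum_{x\in Z}\omega(x)P(x)$ for all
$P$ in which $\e$ is $(a,b)$-leading.
\item If $\e$ is $(a,b)$-leading in $P$, then
\[
\boxed{\ P_\e\ne0\ \Longrightarrow\
\bigl|\{x\in\X:P(x)=0\}\bigr|<4\sqrt{ab/\ell}\;|\X|\ }\ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (ii) first. By averaging over subgrids we may assume that
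$|\X_1|=|\X_2|=\ell$. We may also assume $\ell\ge16$, as otherwise the bound
exceeds $\ell^2$.

Take any nonempty set of zeros in $\X$. Let it meet $v$ lines, and let $r$ be the
least number of its points on one of them. Suppose that $(r+1)^2>3abv$. Since
$v\ge2r$ and $r+1\le2r$, we get $r>ab$. Let $\nu\ge1$ be the largest integer with
$ab(2\nu-1)\le r$. Then $r\ge\nu\max\{a,b\}$ and $ab(2\nu+1)\ge r+1$, so that
$(2\nu+1)(r+1)>3v$. Lemmas~\ref{lem.surf} and \ref{lem.series} now give $P_\e=0$,
a contradiction. Hence $r<\sqrt{3abv}$.

Starting with the full zero set, we repeatedly remove the points of a line that
has the fewest. Each step lowers $v$, so the number of zeros is at most
\[
\sqrt{3ab}\,\sum_{v=1}^{2\ell}\sqrt v\ \le\
\tfrac23\sqrt{3ab}\,(2\ell+1)^{3/2}\ <\ 4\sqrt{ab}\,\ell^{3/2}.
\]

For (i), consider the vector space of polynomials in which $\e$ is
$(a,b)$-leading. By (ii), the functional $P\mapsto P_\e$ vanishes on the common
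kernel of the evaluations at the points of $Z$. It is therefore a linear
combination of them.
\end{proof}

Further variables can be eliminated with Theorem~\ref{th.sch}, using the
convexity argument of \cite{er}.

\begin{corollary}\label{cor.n}
Let $\X\subseteq\F^n$ have sides of length $\ell$, let $d_1,d_2\ge1$, and put
$k:=\prod_{j\ge3}(d_j+1)$. If $P$ has a nonzero $d$-leading coefficient, then the
fraction $\zeta$ of its zeros in $\X$ satisfies
\[
\zeta^k\ \le\ 4\sqrt{d_1d_2/\ell}+\frac1\ell\sum_{j\ge3}\binom{d_j+1}2 .
\]
In particular, $P$ has $O_d(\ell^{\,n-1/(2k)})$ zeros in $\X$.
\end{corollary}

\begin{proof}
For each $j\ge3$ choose $d_j+1$ independent uniform elements of $\X_j$. Let
$\zeta'$ be the fraction of pairs $(x_1,x_2)$ such that $P$ vanishes at all $k$
completions of the pair by the chosen elements. Jensen's inequality, applied to
one coordinate after the other, gives $\E\zeta'\ge\zeta^k$.

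The last term of the asserted bound is at least the probability that some element
is chosen twice. If this does not happen, the chosen elements form a
$(d_3,\dots,d_n)$-grid $\Y$. Let $P_\e\ne0$ be the $d$-leading coefficient, let
$\e':=(\e_3,\dots,\e_n)$, and put
\[
\tilde P(X_1,X_2):=\sum_{y\in\Y}\psi_{\e',y}N(y)^{-1}P(X_1,X_2,y).
\]
By Theorem~\ref{th.sch}, this operation removes all monomials with a witness
$j\ge3$, and it sends $X^\e$ to $X_1^{\e_1}X_2^{\e_2}$. So $(\e_1,\e_2)$ is
$(d_1,d_2)$-leading in $\tilde P$, with coefficient $P_\e$. The pairs counted by
$\zeta'$ are zeros of $\tilde P$, and Theorem~\ref{th.two} gives
$\zeta'<4\sqrt{d_1d_2/\ell}$.
\end{proof}

This exponent is smaller than the one in \eqref{eq.old} as soon as two of the
$d_j$ exceed $1$.

\section{Trace polynomials -- limits of the results}\label{sec.ex}

The following examples extend Gordeev's construction \cite{go} for
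$d=(1,\dots,1)$. They live on grids $(\F_q^*)^n$ and have a nonzero $d$-leading
constant term, with $d_j<q-1$. Such a polynomial $P$ also yields an example with
maximal monomial $X^d$ and equally many zeros: take
$X^dP(X_1^{-1},\dots,X_n^{-1})$ and reduce the exponents modulo $q-1$.

\begin{proposition}\label{prop.two}
Let $1\le c<Q$ be powers of a prime $p$, and let $\alpha,\beta\ge1$ be integers.
Put $a:=cQ^{\alpha-1}$, $b:=cQ^{\beta-1}$ and $\ell:=Q^{\alpha+\beta}-1$. Then
some polynomial with a nonzero $(a,b)$-leading constant term has exactly
$\ell\sqrt{ab(\ell+1)}$ zeros on the $\ell\times\ell$ grid $(\F_{\ell+1}^*)^2$.
\end{proposition}

\begin{proof}
The polynomial
\[
T:=\sum_{i=0}^{\alpha-1}X^{Q^i}Y^{Q^{i+\beta}}+\sum_{i=0}^{\beta-1}X^{Q^{i+\alpha}}Y^{Q^i}
\]
takes the value $\Tr(xy^{Q^\beta})$, where $\Tr$ is the trace onto $\F_Q$. Choose
an additive subgroup $V\subset\F_Q$ of order $c$ and an element
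$\gamma\in\F_Q\setminus V$. The polynomial $L(t):=\prod_{\xi\in V}(t-\xi)$ is a
linear combination of the powers $t^{p^i}$ with $p^i\le c$. Put
$P:=L(T)-L(\gamma)$. Its constant term is nonzero. Every other monomial has its
$X$-exponent in $\{1,\dots,a\}$ or its $Y$-exponent in $\{1,\dots,b\}$. Finally,
$P(x,y)=0$ exactly when the trace lies in $\gamma+V$. For each $y\ne0$ this holds
for $cQ^{\alpha+\beta-1}=\sqrt{ab(\ell+1)}$ values of $x$, all nonzero.
\end{proof}

So the constant $4$ in Theorem~\ref{th.two} cannot be replaced by $1$. For equal
degrees we obtain the order of magnitude in the whole range of parameters.

\begin{corollary}
For $a,\ell\ge1$, let $\zeta(a,\ell)$ be the largest fraction of zeros that a
polynomial with maximal monomial $X^aY^a$ can have on an $\ell\times\ell$ grid
over a field. Then
\[
\boxed{\ \tfrac14\min\{1,\,a/\sqrt\ell\,\}\ \le\ \zeta(a,\ell)\ \le\
\min\{1,\,4a/\sqrt\ell\,\}\ }\ .
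\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th.two}. Let $Q$ be the least power of $2$ with
$Q^2>\ell$, so that $2\le Q\le2\sqrt\ell$. Let $c$ be the largest power of $2$
with $c\le\min\{a,Q/2\}$. Proposition~\ref{prop.two} with $\alpha=\beta=1$ yields
a polynomial with maximal monomial $X^cY^c$ and a fraction of zeros greater than
$c/Q\ge\min\{\frac12,\,a/(4\sqrt\ell)\}$. Multiply it by $(XY)^{a-c}$, and pass
to an $\ell\times\ell$ subgrid with at least the average number of zeros.
\end{proof}

Multiplying the example for $XY$ by $X^{a-1}Y^{b-1}$ shows that the exponent
$3/2$ is optimal for every pair $a,b\ge1$. Next we show that neither occurrence
of $C_n$ in Theorem~\ref{th.main} can be replaced by $2^{n-1}$, however large the
other one is made.

\begin{proposition}\label{prop.n}
Let $Q=2^k$ with $k\ge n$, and let $\X_j:=\F_{Q^n}^*$ for all $j$. In each of the
following cases there is a polynomial with a nonzero $d$-leading constant term
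and the stated fraction of nonzeros in $\X$:
\begin{enumerate}[(i)]
\item all $d_j=2^{1-n}Q^n-1$, and the fraction is less than $1/Q$;
\item all $d_j=Q^{n-1}-1$, and the fraction is less than $2^{1-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $z:=x_1x_2^Q\cdots x_n^{Q^{n-1}}$ takes all values in $\F_{Q^n}^*$ equally
often. For $0<e<Q^n-1$ we have $z^e=x^\delta$, where $\delta_1,\dots,\delta_n$ are
obtained from the $n$ cyclic shifts of the base $Q$ digits of $e$. If some digit
of $e$ is less than the integer $\tau$, then $0<\delta_j<\tau Q^{n-1}$ for some
$j$.

For (i), let $\Tr$ be the trace onto $\F_Q$, and take
\[
1-\Tr(z)^{Q-1}=1-\prod_{i=0}^{k-1}\ \sum_{l=0}^{n-1}z^{2^iQ^l}.
\]
This is nonzero only where $\Tr(z)=0$. In every exponent of the expanded product,
each of the bits $2^0,\dots,2^{k-1}$ occurs in exactly one of the $n$ digits.
Some digit contains none of the $n-1$ highest bits, and so it is less than
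$2^{1-n}Q$.

For (ii), let $\tr$ be the trace onto $\F_2$, and take
$\prod_{i=1}^{n-1}(1+\tr(\gamma_iz))$ with $\gamma_1,\dots,\gamma_{n-1}$ linearly
independent over $\F_2$. This is nonzero only for $z$ in a subspace of
codimension $n-1$. Each positive exponent of $z$ is a sum of at most $n-1$ powers
of $2$. After reduction modulo $Q^n-1$ it has between $1$ and $n-1$ binary ones,
so one of its base $Q$ digits is $0$.
\end{proof}

The best constant in Theorem~\ref{th.main} thus lies between $2^{n-1}$ and
$2^{O(n^2)}$. For $n\ge3$, the exponent in Corollary~\ref{cor.n} still depends on
$d$, while the examples in \cite{go} have order $\ell^{\,n-1/n}$ zeros. We could
not close these two gaps.

\begin{conjecture}\leavevmode
\begin{enumerate}[(i)]
\item Theorem~\ref{th.main} holds with $C_n=2^{O(n)}$.
\item For every $n$ there is a $c_n>0$ such that, over any field, a polynomial
with a nonzero $d$-leading coefficient has $O_d(\ell^{\,n-c_n})$ zeros on a grid
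with sides of length $\ell$.
\end{enumerate}
\end{conjecture}

\end{document}
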